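# Freeness of strict ω-categories along non-discrete Conduché functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guetta proved that the domain of a discrete Conduché ω-functor is free on a polygraph if its codomain is. We remove the discreteness hypothesis: for any exponentiable ω-functor with free codomain, we give a necessary and sufficient condition, local on the generators of the codomain, for the domain to be free. We identify the exponentiable ω-functors by extending the Giraud–Conduché theorem to all dimensions. We also prove a converse to Guetta's theorem, and a descent theorem that contains both Guetta's descent theorem and Métayer's theorem on retracts.

## 1. Introduction

All ω-categories and functors are strict, and *free* means free on a polygraph. We identify a cell with its iterated identities. A functor f: C → D is *discrete Conduché* if it preserves the dimension of cells and every factorization of a cell f(c) lifts uniquely to a factorization of c.

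### Known results

To my knowledge, the best general results on transferring freeness along a functor are the following.

* **(G1)** (Guetta [Gu, Theorem 1].) If f: C → D is discrete Conduché and D is free, then C is free.
* **(G2)** (Guetta [Gu, Theorem 2].) If f is discrete Conduché and surjective and C is free, then D is free.
* **(M)** (Métayer [Me].) A retract of a free ω-category is free. Equivalently, the cofibrant objects of the folk model structure [LMW] are the free ω-categories.

A functor is *exponentiable* if pullback along it has a right adjoint. Giraud [Gi] and Conduché [Co] characterized exponentiable functors of 1-categories, and Ayala–Francis [AF] treated (∞,1)-categories. Guetta states without proof in [Gu] that discrete Conduché ω-functors are exponentiable. For (∞,ω)-categories, exponentiability is known for discrete Conduché functors (Loubaton [Lo, Theorem 4.2.2.9]) and for cocartesian fibrations (Loubaton; Gepner–Heine [GH, §4.7]).

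### New results

Fix f: C → D. For u: K → D, write C_u or C_K for C ×_D K. Let 𝔻_n be the n-disc. A cell α of D of dimension n is a map 𝔻_n → D, and restricting to ∂𝔻_n gives an inclusion C_{∂α} → C_α.

For m, n > k, let θ(m,k,n) = 𝔻_m ⊔_{𝔻_k} 𝔻_n be the ω-category classifying k-composable pairs.

**Definition.** The functor f is *Conduché* if it satisfies the following for every k ≥ 0.

> (P_k) For all m, n > k and all u: θ(m,k,n) → D, the map C_{𝔻_m} ⊔_{C_{𝔻_k}} C_{𝔻_n} → C_u is an isomorphism.

It is *weakly Conduché* if every such C_u is generated under composition by the cells lying over the two discs.

Conduché functors are weakly Conduché. So is every functor along which factorizations lift, with no uniqueness required.

**Theorem A (freeness criterion).** Let f: C → D be Conduché, with D free. The following are equivalent.

1. C is free.
2. For every generator α of D, the inclusion C_{∂α} → C_α is free, that is, a relative polygraph.
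3. For every generator α of D, this inclusion is a folk cofibration.

In that case the basis of C is the disjoint union of the bases of these inclusions. The implication (1) ⇒ (2) holds for every functor into a free ω-category.

For discrete Conduché functors, condition (2) holds automatically (Lemma 3.2). Thus (G1) is a special case.

**Theorem B (descent).** If a surjective weakly Conduché functor X → D factors through a free ω-category, then D is free.

Taking X free gives (G2) without the hypotheses of uniqueness and preservation of dimension. Taking the identity of D gives (M). By Theorems A and B, the domain of a surjective Conduché functor is free if and only if the codomain is free and (2) holds.

**Theorem C (converse of Guetta's theorem).** For any functor f: C → D, the following are equivalent.

1. f is discrete Conduché.
2. Pullback along f preserves folk cofibrations.
3. C_u is free for every u: P → D with P free.
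4. C_u is free whenever the domain of u is a disc or some θ(m,k,n).

For objects x, y of D and a functor K → D(x,y), put

M_K(a,b) = K ×_{D(x,y)} C(a,b),

where a and b are objects over x and y. Composition makes M_K a Cat_ω-enriched bimodule between the fibres C_x and C_y.

**Theorem D (Giraud–Conduché theorem for ω-categories).** For any functor f: C → D, the following are equivalent.

1. f is exponentiable in Cat_ω.
2. f is Conduché.
3. f and all its iterated hom-functors satisfy the following condition.

> (∗) For all maps K → D(x,y) and L → D(y,z) with K and L discs, and all objects a over x and c over z, composition induces an isomorphism
>
> ∫^{b∈C_y} M_K(a,b) × M_L(b,c) → M_{K×L}(a,c).

Here K×L maps to D(x,z) by composition. For 1-categories, (∗) is the classical condition that factorizations lift uniquely up to zigzags in the middle fibre.

We prove the theorems in the order D, B, A, C. The proofs do not assume (G1), (G2) or (M).

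## 2. Preliminaries

An ω-category is a set of cells with sources s_k, targets t_k and compositions ∗_k. We compose in diagrammatic order, so a ∗_k b is defined when t_k a = s_k b. The *dimension* of c is the least n with s_n c = c. The cells of dimension ≤ n form the truncation C_{≤n}, and C_{≤−1} = ∅. Pullbacks are computed on sets of cells.

We use these standard facts.

* Cat_ω is locally presentable and cartesian closed, and ω-categories are the same as Cat_ω-enriched categories.
* Truncation preserves colimits.
* A colimit is generated under composition by the images of its terms.

The cells of θ(m,k,n) are the cells of the two discs, together with the composites p ∗_k q, where p is in the first disc, q is in the second, and both have dimension > k. Collapsing either disc onto the common 𝔻_k retracts θ(m,k,n) onto the other disc.

### Free inclusions

Let X ⊂ Y, and let S = ⊔S_m, where S_m is a family of cells of Y_{≤m}. The inclusion is *free on S* if, for every m and every ω-category Z, the following data extend uniquely to a functor Y_{≤m} → Z:

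* functors g: Y_{≤m−1} → Z and h: X_{≤m} → Z that agree on X_{≤m−1};
* for each A ∈ S_m, a cell φ(A) ∈ Z_{≤m} with s_kφ(A) = g(s_kA) and t_kφ(A) = g(t_kA) for k < m.

For X = ∅, this says that Y is free with basis S. Equivalently, each Y_{≤m} is obtained from Y_{≤m−1} by attaching m-discs indexed by S_m.

The folk cofibrations are the retracts of transfinite composites of pushouts of the maps ∂𝔻_n → 𝔻_n. A free inclusion is a cofibration, since lifts against trivial fibrations can be constructed one dimension at a time.

### Atoms

If c = a ∗_k b, we call a and b *factors* of c. The factorization is *trivial* if dim a ≤ k or dim b ≤ k, in which case the other factor is c. An *atom* is a cell all of whose factorizations are trivial. Every cell of a disc is an atom. An ω-category is *monotone* if no cell has a factor of larger dimension.

The counting functions in the next lemma, and its part (d), go back to Makkai [Ma]; see also [Me].

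**Lemma 2.1.** Let P be free with basis S.

(a) For A ∈ S_m with m ≥ 1, there is a function w_A: P_{≤m} → ℕ that is additive under ∗_k for k < m, equals 1 on A, and vanishes on P_{≤m−1} and on the other members of S_m. If w_A(c) > 0, then A is an iterated factor of c. The sum w_m(c) = Σ_{A∈S_m} w_A(c) is finite, and is positive exactly when dim c = m.

(b) P is monotone.

(c) There is a map N from P to a well-ordered set with the following property. If c = a ∗_k b or c = b ∗_k a, then N(a) ≤ N(c), and the inequality is strict if dim b > k.

(d) S is the set of atoms of P.

*Proof.* (a) Apply the universal property to the m-category with a single cell of dimension < m and with (ℕ,+) as its monoid of m-cells. This gives w_A. Every cell c of P_{≤m} is a composite of generators of dimension ≤ m, using only the ∗_k with k < m. The number w_A(c) counts the occurrences of A in any such expression, and the assertions follow.

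(b) Let m = max(dim a, dim b). If k ≥ m, then a = b = a ∗_k b. If k < m, then w_m(a ∗_k b) > 0.

(c) Put N(c) = (w_j(s_j c))_{j≥1}. Finitely supported sequences in ℕ are well-ordered by comparison at the largest index where they differ. If dim b ≤ k, then a = c. Otherwise, N_j(c) = N_j(a) + N_j(b) for all j > k, and the last nonzero entry of N(b) has index dim b > k. Hence N(a) < N(c).

(d) An atom written as a composite of generators equals one of them. Conversely, suppose A ∈ S_m has a nontrivial factorization a ∗_k b. By (b), a and b lie in P_{≤m} and k < m. So w_A is positive on one factor, say a. Then (a) and (c) give N(A) ≤ N(a) < N(A), which is absurd. ∎

## 3. Exponentiability: proof of Theorem D

Two ideas here are borrowed. The bimodule view of the Conduché condition is due to Bénabou and Street [St]. Testing exponentiability on Segal decompositions is the method of [AF] and [Lo].

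Let ΣK be the ω-category with objects 0 and 1, with hom K from 0 to 1, and with no other non-identity cells. Let [K_1,…,K_r] be obtained by gluing ΣK_1,…,ΣK_r end to end. Its hom from i−1 to j is K_i × ⋯ × K_j. In particular,

θ(m,0,n) = [𝔻_{m−1}, 𝔻_{n−1}] and θ(m+1,k+1,n+1) = Σθ(m,k,n).

### Collages

The *collage* of a bimodule M from F to G is obtained from F ⊔ G by taking M(a,b) as the hom from a ∈ F to b ∈ G. For K → D(x,y), the ω-category C_{ΣK} is the collage of M_K.

The collage functor, from bimodules to ω-categories under F ⊔ G, is conservative. It has a right adjoint, which sends (i,j): F ⊔ G → Z to Z(i−, j−). It therefore preserves and reflects colimits. Colimits of bimodules are pointwise, so we obtain:

**(F1)** Let K = colim K_i be a connected colimit over D(x,y). Then C_{ΣK} = colim C_{ΣK_i} if and only if M_K(a,b) = colim M_{K_i}(a,b) for all a, b.

Now take bimodules M_i from F_{i−1} to F_i, for 1 ≤ i ≤ r, and write ⊗ for their composition by coends. Form the ω-category containing the F_i as disjoint full subcategories, with homs M_i ⊗ ⋯ ⊗ M_j from F_{i−1} to F_j and empty homs backwards. By the universal property of coends, a functor out of it is a compatible family of functors out of the r collages. So it is their gluing, and we obtain:

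**(F2)** Given [K_1,…,K_r] → D, the ω-category C_{[K_1,…,K_r]} is the gluing of the C_{ΣK_i} along the fibres if and only if all the maps

M_{K_i} ⊗ ⋯ ⊗ M_{K_j} → M_{K_i×⋯×K_j}

are isomorphisms.

### Globular sums

Let Θ ⊂ Cat_ω be the smallest full subcategory containing 𝔻_0 and closed under (θ_1,…,θ_r) ↦ [θ_1,…,θ_r]. Each θ ∈ Θ is the colimit of a zigzag of discs. The zigzag of [θ_1,…,θ_r] is obtained by suspending those of the θ_i and joining them along copies of 𝔻_0.

Berger's nerve theorem [Be] states that the nerve 𝒩 from Cat_ω to presheaves on Θ is fully faithful, and that its essential image consists of the presheaves sending these colimits to limits.

**Lemma 3.1.** Suppose that, for every θ → D with θ ∈ Θ, the ω-category C_θ is the colimit of the C_𝔻 over the zigzag of discs of θ. Then f is exponentiable.

*Proof.* Fix an ω-category Y. By hypothesis, the presheaf θ ↦ ⊔_{u: θ→D} Hom(C_u, Y) is the nerve of an ω-category R over D.

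For K → D, write 𝒩K as a colimit of representables. Colimits of presheaves are stable under pullback, so 𝒩C_K = colim_{θ→K} 𝒩C_θ. Since 𝒩 is fully faithful,

Hom(C_K, Y) = lim_{θ→K} Hom(C_θ, Y) = Hom_D(K, R).

Hence K ↦ C_K preserves colimits. By local presentability, f is exponentiable. ∎

**Proof of Theorem D.** The implication (1) ⇒ (2) is clear.

By (F2), (P_0) is equivalent to (∗). By (F1), f satisfies (P_{k+1}) if and only if all its hom-functors C(a,b) → D(fa,fb) satisfy (P_k). This proves (2) ⇔ (3). It also shows that hom-functors of Conduché functors are Conduché.

We first prove (2) ⇒ (1) when D is an n-category, by induction on n. For n = 0, every functor to D is exponentiable, by cartesian closedness.

For n > 0, the hom-functors of f are exponentiable by induction. Therefore both sides of

M_K ⊗ M_L → M_{K×L}

preserve colimits separately in K → D(x,y) and in L → D(y,z). By (∗), this map is invertible for discs. Discs generate Cat_ω under colimits, so it is always invertible, and so are all the maps in (F2).

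It follows that C_{[θ_1,…,θ_r]} is the gluing of the C_{Σθ_i}. By (F1) and exponentiability of the hom-functors, each C_{Σθ_i} is the colimit over the suspended zigzag of θ_i. Lemma 3.1 now applies.

Finally, let D be arbitrary. For θ → D with θ ∈ Θ, the functor C_θ → θ is Conduché, since (P_k) is stable under pullback. Its codomain is finite-dimensional, so it is exponentiable. Thus f satisfies the hypothesis of Lemma 3.1. ∎

**Lemma 3.2.** Suppose f preserves dimension.

(a) f is Conduché if and only if it is discrete Conduché.

(b) For every map 𝔻_n → D, all cells of C_{𝔻_n} are atoms, and C_{∂𝔻_n} → C_{𝔻_n} is free on the cells lying over the top cell.

*Proof.* (a) The fibres over objects are sets, so the coend in (∗) is a disjoint union. Hence (∗) says exactly that ∗_0-factorizations lift uniquely. The hom-functors also preserve dimension, and (∗) for the k-fold hom-functors says that ∗_k-factorizations lift uniquely.

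(b) The projection C_{𝔻_n} → 𝔻_n preserves dimension, so all factorizations in C_{𝔻_n} are trivial. A functor out of any of its sub-ω-categories is therefore just a map commuting with sources and targets. The universal property follows. ∎

## 4. Descent: proof of Theorem B

Let f: X → D be surjective and weakly Conduché. Write f = qh, with h: X → P, q: P → D and P free. Let N be as in Lemma 2.1.

**Step 1: D is monotone.** It suffices to consider a nontrivial factorization d = x ∗_k y. Let it be classified by

u: θ = θ(dim x, k, dim y) → D,

and let e, e′ be the top cells of the two discs.

For any c ∈ X over d, express the cell (c, e ∗_k e′) of X_u as a composite of cells lying over the two discs. Some term has the form (a, e). Otherwise, retracting θ onto the first disc would express e as a composite of boundary cells. Thus f(a) = x, and a is an iterated factor of c.

We may choose c with dim c = dim d, by replacing c with its (dim d)-source. Since P is monotone,

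dim x ≤ dim h(a) ≤ dim h(c) ≤ dim d.

The same argument applies to y.

**Step 2: every cell of D is a composite of atoms.** Keep the notation of Step 1, with c any lift of d. We claim that N(ha) < N(hc).

Follow the chosen expression from the term (a,e) up to the whole composite. This gives cells

z_0 = (a,e), z_1, …, z_r = (c, e ∗_k e′),

where z_{i+1} is a ∗_{j_i}-composite, in some order, of z_i and a cell z′_i. Let p_i and p′_i be the images of z_i and z′_i in θ.

Suppose the claim fails. By Lemma 2.1(c), the image of each z′_i in P then has dimension ≤ j_i. Hence dim u(p′_i) ≤ j_i.

Let v: θ → D be the retraction onto the second disc followed by u. For every cell p of θ,

dim v(p) ≤ max(k, dim u(p)).

Indeed, this is clear on the two discs. For the remaining cells, v(p) is a factor of u(p), and Step 1 applies. Consequently dim v(p′_i) ≤ max(k, j_i).

We show by induction that dim v(p_i) ≤ k. This holds for p_0 = e. If j_i ≥ k, then v(p_{i+1}) = v(p_i). If j_i < k, then v(p_{i+1}) is a composite of two cells of dimension ≤ k. But v(p_r) = y has dimension > k. This contradiction proves the claim.

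Put ν(d) = min{N(hc) : f(c) = d}. By the claim and its mirror image, both factors of a nontrivial factorization of d have smaller ν than d. Well-founded induction completes Step 2. By Step 1, the atoms used to express d have dimension ≤ dim d.

**Step 3: the atoms form a basis.** All objects are atoms, by Step 1. Fix n ≥ 1. Let E be obtained from D_{≤n−1} by freely attaching a cell [α] along the boundary of each n-dimensional atom α. The canonical functor π: E → D_{≤n} is the identity on E_{≤n−1} = D_{≤n−1}, and is surjective by Step 2. We must show that it is injective.

An n-dimensional cell of E has some [α] as an iterated factor. So π preserves dimension, by Step 1. In particular, its fibres over cells of dimension < n are singletons.

Its fibre over an n-dimensional atom α is also a singleton. Indeed, since π preserves dimension, any cell in this fibre is an n-dimensional atom of E. It is therefore one of the attached cells, hence equal to [α].

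By freeness of P and surjectivity of π, the functor q: P_{≤n} → D_{≤n} lifts to E. Composing with h gives γ: X_{≤n} → E with πγ = f. Call z ∈ E *good* if γ(c) = z for every c ∈ X_{≤n} with f(c) = π(z). By the two preceding paragraphs, the cells of E_{≤n−1} and the cells [α] are good.

Let z_1 and z_2 be good and k-composable, with k < n. Let ū: θ(n,k,n) → E classify them, and put u = πū. Consider the two functors (X_u)_{≤n} → E given by

(c,p) ↦ γ(c) and (c,p) ↦ ū(p).

They agree when p lies in either disc, because ū(p) is then good. Such cells generate (X_u)_{≤n}: take an expression in X_u given by the weak Conduché property and apply s_n to it. So the two functors are equal. Taking for p the composite of the two top cells shows that z_1 ∗_k z_2 is good.

Hence every cell of E is good. Every d ∈ D_{≤n} has a lift c ∈ X_{≤n}, and then γ(c) is the only preimage of d. ∎

In particular, (M) holds: cofibrant ω-categories are free.

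## 5. The freeness criterion: proof of Theorem A

The main point is the necessity of the local condition. The ω-category C_α need not itself be free, so we construct an auxiliary ω-category over C to which the freeness of C can be applied.

**Proposition 5.1.** Let f: C → D be any functor with C free and D monotone. Let α be an atom of D of dimension n, and let e be the top cell of 𝔻_n. Then C_{∂α} → C_α is free on

S = {(A,e) : A is an atom of C and f(A) = α},

graded by dimension.

*Proof.* Write X = C_{∂α} and Y = C_α, and let r: Y → C be the projection. Call c ∈ C *marked* if f(c) = α. Then r restricts to a dimension-preserving bijection from Y∖X to the marked cells, and sends X to unmarked cells. There are two lifting properties.

**(L1)** *If c is marked, every factorization c = a ∗_k b lifts uniquely to a factorization of (c,e).*

Since α is an atom, (fa, fb) is (s_kα, α) or (α, t_kα). The ∗_k-factorizations of e are (s_ke, e) and (e, t_ke). For k < n the two options are distinct in both lists, and for k ≥ n they coincide in both.

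**(L2)** *If (c,p) ∈ Y and dim p ≤ l, every factorization c = a ∗_l b lifts to (a,p) ∗_l (b,p).*

By monotonicity, fa and fb have dimension ≤ l, so both equal fc.

Now fix m and data g, h, φ with values in Z, as in the definition of a free inclusion. Express a marked cell of C_{≤m} as a composite of atoms, and apply (L1) repeatedly to its marked factors. This shows that Y_{≤m} is generated by X_{≤m}, Y_{≤m−1} and S_m. So there is at most one extension. We now construct one.

*The m-category V.* Let V ⊂ Y_{≤m} × Z_{≤m} consist of the pairs (y,z) such that

* s_kz = g(s_ky) and t_kz = g(t_ky) for all k < m;
* z = h(y) if y ∈ X.

This is a sub-ω-category, because X is closed under taking factors in Y. For k < m, two cells of V are k-composable exactly when their Y-components are.

*The set W.* Define

W = {unmarked cells of C_{≤m}} ⊔ {(y,z) ∈ V : y ∉ X}.

We use three maps.

* ρ: W → C_{≤m} is the inclusion on the first summand and (y,z) ↦ r(y) on the second.
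* π: V → W sends (y,z) to r(y) if y ∈ X, and to itself otherwise.
* ι: C_{≤m−1} → W sends c to itself if c is unmarked, and to ((c,e), g(c,e)) otherwise.

The fibre of ρ over an unmarked cell is a singleton, as is the fibre of V → Y_{≤m} over a cell of X. Hence

(†) V → W ×_{C_{≤m}} Y_{≤m}, (y,z) ↦ (π(y,z), y), is a bijection.

*Operations on W.* The operations of index k ≥ m are the trivial ones. For k < m, put

s_k = ι s_k ρ and t_k = ι t_k ρ.

Then w and w′ are k-composable exactly when ρw and ρw′ are. In that case let c = ρw ∗_k ρw′.

* If c is unmarked, put w ∗_k w′ = c.
* If c is marked, (L1) gives a unique lifted factorization (c,e) = y ∗_k y′. Let v, v′ ∈ V correspond to (w,y) and (w′,y′) under (†), and put w ∗_k w′ = π(v ∗_k v′).

The map ρ preserves all operations by construction. So does π, by the uniqueness in (L1). So does ι, because g is a functor.

*W is an m-category.* The source and target axioms follow from those of C, since ρ and ι preserve the operations and ρι is the identity.

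Consider an instance of the unit, associativity or interchange law. We may assume that all its indices are < m, since it is trivial otherwise. Its two sides have the same image c under ρ, so they are equal if c is unmarked.

Suppose c is marked. It suffices to lift the instance to V, because the law holds in V and π preserves the operations. By (†), it suffices to lift its ρ-image to Y, with total value (c,e). For the unit laws this is immediate. For associativity and interchange, we must lift expressions of the form

(a ∗_k b) ∗_k a′ or (a ∗_l b) ∗_k (a′ ∗_l b′) with l > k.

Lift the outer factorization by (L1). Each resulting factor lies either over e or over a cell of dimension ≤ k. So the inner factorizations lift by (L1) or by (L2). This proves the axioms.

*The extension.* Since C is free, ι extends to a functor σ: C_{≤m} → W whose value on an m-dimensional atom A is A if A is unmarked, and ((A,e), φ(A,e)) if A is marked. By uniqueness of extensions, ρσ is the identity.

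The bijection (†) is now an isomorphism of ω-categories. So y ↦ (σr(y), y) defines a functor Y_{≤m} → V. Its composite with the projection V → Z extends g, h and φ. ∎

**Proof of Theorem A.** Proposition 5.1 and Lemma 2.1 give (1) ⇒ (2) for any functor. The implication (2) ⇒ (3) was noted in §2.

Put Cⁿ = f⁻¹(D_{≤n}), so that C is the union of the Cⁿ. By Theorem D, pullback along f preserves the pushout that attaches the n-dimensional generators α of D. Hence

(‡) Cⁿ⁻¹ → Cⁿ is a pushout of ⊔_α C_{∂α} → ⊔_α C_α.

Under (3), C is therefore cofibrant, hence free by §4. This proves (3) ⇒ (1).

Finally, suppose that C_{∂α} → C_α is free on S_α for each α. Fix m, a functor g: C_{≤m−1} → Z, and values with the correct boundaries on the degree m part of ⊔S_α. Suppose these data have been extended uniquely to (Cⁿ⁻¹)_{≤m}. For each n-dimensional generator α, freeness gives a unique compatible functor on (C_α)_{≤m}.

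The m-truncation of (‡) is a pushout, so these functors glue uniquely to a functor on (Cⁿ)_{≤m}. It agrees with g, because the (m−1)-truncation of (‡) is also a pushout. Taking the union over n shows that ⊔S_α is a basis of C. ∎

## 6. The converse: proof of Theorem C

The *total cell* of a disc is its top cell. The total cell of θ(m,k,n) is the composite of its two top cells.

Let θ be 𝔻_j, θ(m,k,j) or θ(j,k,m). Let θ⁺ be obtained by replacing the indicated disc 𝔻_j with 𝔻_{j+1}, and let κ: θ⁺ → θ be induced by the collapse 𝔻_{j+1} → 𝔻_j. Write τ and τ⁺ for the total cells.

**Lemma 6.1.** Let u: θ → D, and suppose that C_u and C_{uκ} are free. Then every atom of C_u lying over τ has dimension ≤ j.

*Proof.* The two j-dimensional faces of 𝔻_{j+1} give two sections of κ. Their images are closed under taking factors, because they are the preimages of these faces under the retraction θ⁺ → 𝔻_{j+1}. Let τ_0 and τ_1 be the images of τ under the source and target sections.

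Let ε be the top cell of 𝔻_{j+1}. If θ is a disc, put β_0 = β_1 = ε. If θ = θ(m,k,j) and e is the top cell of 𝔻_m, put β_0 = s_je ∗_k ε and β_1 = t_je ∗_k ε. The third case is symmetric. In all cases the β_i have dimension j+1, and

κβ_0 = s_jτ, κβ_1 = t_jτ, τ_0 ∗_j β_1 = τ⁺ = β_0 ∗_j τ_1.

Suppose A is an atom over τ of dimension d > j. In C_{uκ} = C_u ×_θ θ⁺, put

A_i = (A, τ_i), B_0 = (s_jA, β_0), B_1 = (t_jA, β_1).

The part of C_{uκ} over the image of either section is a copy of C_u closed under taking factors. So A_0 and A_1 are distinct atoms of dimension d. The B_i have dimension ≤ d, and

A_0 ∗_j B_1 = (A, τ⁺) = B_0 ∗_j A_1.

Applying w_{A_0} gives w_{A_0}(B_0) > 0. So A_0 is an iterated factor of B_0. Projecting to C_u, we find that A is an iterated factor of s_jA. This contradicts the monotonicity of C_u. ∎

**Proof of Theorem C.**

(1) ⇒ (2). By Lemma 3.2 and Theorem D, pullback along f preserves colimits and sends each map ∂𝔻_n → 𝔻_n over D to a cofibration.

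(2) ⇒ (3). The free ω-categories are the cofibrant ones.

(3) ⇒ (4). The discs and the θ(m,k,n) are free.

It remains to prove (4) ⇒ (1). Note that an atom remains an atom in any sub-ω-category containing it.

*First, f preserves dimension.* Suppose dim c > dim f(c) = n, and let u: 𝔻_n → D classify f(c). The free ω-category C_u has a cell of dimension > n, hence an atom of dimension > n. This atom lies over a cell p of 𝔻_n of some dimension j ≤ n. Restricting u along the embedding p: 𝔻_j → 𝔻_n contradicts Lemma 6.1.

Consequently, every projection C_K → K preserves dimension.

*Second, for u: θ(m,k,n) → D, every atom A of C_u lies over one of the two discs.* Suppose instead that A lies over p ∗_k q, where p and q are cells of the two discs of dimension > k. Restricting along the embedding θ(dim p, k, dim q) → θ(m,k,n), we may assume that A lies over the total cell. Then dim A = max(m,n), while Lemma 6.1 gives dim A ≤ min(m,n). So m = n.

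Consider κ: θ(n+1,k,n) → θ(n,k,n) and the cell A⁺ = (A, τ⁺) of C_{uκ}. We claim that A⁺ is an atom. A ∗_l-factorization of A⁺ is trivial exactly when the induced factorization of τ⁺ is trivial. There are two cases.

* If l ≥ n, the factorization of τ⁺ is trivial, because θ(n+1,k,n) has dimension n+1 and w_{n+1}(τ⁺) = 1.
* If l < n, the induced factorization of A is trivial. So one factor of τ⁺ has κ-image of dimension ≤ l. The map κ changes dimension only by sending (n+1)-dimensional cells to n-dimensional ones. Hence that factor itself has dimension ≤ l.

So A⁺ is an atom of dimension n+1 over the total cell of θ(n+1,k,n). This contradicts Lemma 6.1, applied to the second disc.

*Finally, f is Conduché.* Every cell of C_u over one of the two discs is an atom, because its image in θ(m,k,n) is an atom and the projection preserves dimension. So the basis of C_u is exactly the set of cells C_{𝔻_m} ∪ C_{𝔻_n}, which is closed under sources and targets.

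A functor out of C_u is therefore the same as a map on this union commuting with sources and targets. By Lemma 3.2(b), this is the same as a pair of functors on C_{𝔻_m} and C_{𝔻_n} that agree on their intersection C_{𝔻_k}. This proves (P_k) for all k. By Lemma 3.2(a), f is discrete Conduché. ∎

## 7. Examples

**7.1. Conduché functors need not lift factorizations of individual cells.** Let C be the free 2-category with objects a, b, b′, c, with arrows

p: a → b, p′: a → b′, u: b → b′, q: b → c, q′: b′ → c,

and with 2-cells q ⇒ uq′ and pu ⇒ p′. Map it to the poset [2] = {0 < 1 < 2} by sending a to 0, b and b′ to 1, and c to 2.

Over a 1-category, the hom-functors are exponentiable, and (∗) reduces to the case K = L = 𝔻_0 by cartesian closedness. That case holds by the Yoneda lemma if one of the two arrows is an identity. For 0 → 1 → 2 it holds by (F2), since C is the gluing of two collages.

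So C → [2] is a Conduché functor between free ω-categories. It does not preserve dimension. Moreover, the 2-cell pq ⇒ puq′ ⇒ p′q′ has no factorization over 0 → 1 → 2, since its source factors only through b and its target only through b′.

**7.2. The Conduché hypothesis in Theorem A cannot be omitted.** Map Σ(𝔻_1 × 𝔻_1) onto the arrow 0 → 2 of [2]. Each inclusion C_{∂α} → C_α is an isomorphism or is ∅ → 𝔻_0, so condition (2) holds. But the domain is not free: the commutative square is a relation between four distinct atoms, which Lemma 2.1(a) forbids.

**7.3. Cartesian products.** *For nonempty X and Y, the product X × Y is free if and only if both are free and either one of them is a set or neither has a 1-dimensional generator.*

The projections are surjective and exponentiable, hence Conduché. Suppose X × Y is free. Then X and Y are free by Theorem B. If Y has a 1-dimensional generator, Theorem A shows that X × ∂𝔻_1 → X × 𝔻_1 is a cofibration, so X × 𝔻_1 is free. Lemma 6.1 for X → 𝔻_0 then shows that X is a set. The same holds with X and Y exchanged.

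Conversely, the case of a set is clear. In the other case, passing to components, we may assume that X and Y each have a single cell of dimension ≤ 1. By the Eckmann–Hilton argument, such ω-categories are the commutative monoids in Cat_ω, for which finite products and coproducts agree. Hence X × Y is the gluing of X and Y at their unique objects, which is free.

## References

[AF] D. Ayala, J. Francis, *Fibrations of ∞-categories*, Higher Structures 4 (2020).

[Be] C. Berger, *A cellular nerve for higher categories*, Adv. Math. 169 (2002), 118–175.

[Co] F. Conduché, *Au sujet de l'existence d'adjoints à droite aux foncteurs « image réciproque » dans la catégorie des catégories*, C. R. Acad. Sci. Paris 275 (1972), A891–894.

[GH] D. Gepner, H. Heine, *Colimits in oriented category theory*, arXiv:2608.02592.

[Gi] J. Giraud, *Méthode de la descente*, Mém. Soc. Math. France 2 (1964).

[Gu] L. Guetta, *Polygraphs and discrete Conduché ω-functors*, Higher Structures 4(2) (2020), 134–166; arXiv:1812.05332.

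[LMW] Y. Lafont, F. Métayer, K. Worytkiewicz, *A folk model structure on omega-cat*, Adv. Math. 224 (2010), 1183–1231.

[Lo] F. Loubaton, *Theory and models of (∞,ω)-categories*, arXiv:2307.11931.

[Ma] M. Makkai, *The word problem for computads*, preprint, 2005.

[Me] F. Métayer, *Cofibrant objects among higher-dimensional categories*, Homology Homotopy Appl. 10 (2008), 181–203.

[St] R. Street, *Powerful functors*, note, 2001.
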